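\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Oo}{\mathcal{O}}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\norm}[1]{\lVert#1\rVert_\infty}
\newcommand{\eff}{\operatorname{eff}}
\newcommand{\up}[2]{#1^{\uparrow #2}}

\title{A Short Proof of Rackoff's Bounds in Geometric Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cycle effects of a Vector Addition System with States (VASS) span a vector
space whose dimension $g$, the geometric dimension, can be far below the number
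of counters. Czerwi\'nski, Guttenberg, Orlikowski, Sinclair-Banks, and Zheng
recently showed that instances of size $n$ have coverability witnesses of length
$n^{2^{\Oo(g)}}$ and unboundedness witnesses of length $n^{2^{\Oo(g\log g)}}$,
if they have any. We give a short and elementary proof of both bounds. It rests
on one counting lemma, valid for every notion of witness: a run visits few
configurations whose shortest witness is long. As a by-product, we lower the
exponent in their bound for simultaneous unboundedness from $(g+1)^{g+1}$ to
$2^g$.
\end{abstract}

\section{Introduction}

A Vector Addition System with States (VASS) is a finite automaton whose
transitions add integer vectors to $d$ counters, which must stay nonnegative.
Two of the oldest questions about this model are coverability (can the source
reach a configuration at least as large as the target?) and boundedness (does
the source reach only finitely many configurations?). Both are
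\textsc{ExpSpace}-complete. Hardness is due to Lipton~\cite{Lipton76}, and
membership to Rackoff~\cite{Rackoff78}, who bounded the length of shortest
witnesses. For instances of unary size $n$, his method gives
$n^{2^{\Oo(d\log d)}}$ for both problems; see also~\cite{RosierY86}. For
coverability, K\"unnemann, Mazowiecki, Sch\"utze, Sinclair-Banks, and
W\k{e}grzycki~\cite{KMSSW23} reached $n^{2^{\Oo(d)}}$, which is optimal. Schmitz
and Sch\"utze~\cite{SchmitzS24} then recovered this bound within the ideal view
of backward coverability~\cite{LazicS21}.

Work on the reachability problem~\cite{LerouxS19,FuYZ24,Zheng25} has brought out
a finer parameter: the \emph{geometric dimension} $g\le d$, which is the
dimension of the space spanned by cycle effects. Czerwi\'nski, Guttenberg,
Orlikowski, Sinclair-Banks, and Zheng~\cite{CGOSZ26} proved, as their main
result, that $g$ can replace $d$ in the exponents of both witness bounds. Their
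proof introduces clean bases of the cycle space and uses them to define small
and thin configurations. It counts these configurations after turning the VASS
into a chain of strongly connected components. For the other configurations, it
pivots an extremal clean basis to find counters whose removal lowers the
geometric dimension. For boundedness, it also uses Carath\'eodory's theorem for
integer cones~\cite{EisenbrandS06} and a bound on solutions of integer
programs~\cite{GathenS78}.

\paragraph*{Our Contributions}
We give a simpler proof of the main result of~\cite{CGOSZ26}, and obtain their
theorem on simultaneous unboundedness as a corollary with a better exponent.
Each bound is a fixed polynomial in the same parameters as in~\cite{CGOSZ26},
raised to the following power.
\begin{center}
\begin{tabular}{lll}
 & In~\cite{CGOSZ26} & Here\\ \hline
Coverability (Theorem~\ref{thm:cover}) & $2^{g+1}-1$ & $2^g$\\
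Simultaneous unboundedness (Theorem~\ref{thm:simul}) & $(g+1)^{g+1}$ & $2^g$\\
Boundedness (Theorem~\ref{thm:bound}) & $(4g+2)^{2g+1}$ & $(2g+2)(2g+3)^g$
\end{tabular}
\end{center}
In each row, the last entry is at most the previous one for every $g\ge0$.

The simplification comes from reversing the direction of the argument. We never
search for a set of large counters whose removal lowers the dimension. We start
from a configuration whose shortest witness is long, and observe that its small
counters must have high rank, since otherwise induction would supply a short
witness. We can therefore pick independent small counters one after another
until they identify the configuration. This proves our counting lemma
(Lemma~\ref{lem:count}) with no clean bases, no pivoting, and no definition of
small or thin configurations. As we count along a single run, we need no normal
form for the VASS. The lemma holds for any set of witnesses and includes the base
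case, so it serves coverability and boundedness alike. For boundedness, a vertex
of a polyhedron and Cramer's rule take the place of both results on integer
programs.

Several ingredients are inherited. The scheme of ignoring large counters, and the
shortening of a cycle by a linear system, are Rackoff's~\cite{Rackoff78}. Using
a separate threshold for each level of the induction is the idea
of~\cite{KMSSW23}. We mark ignored counters by $\omega$, following Karp and
Miller~\cite{KarpM69}. Schmitz and Sch\"utze~\cite{SchmitzS24} argue by induction
on the number of finite counters and, for the parameter $d$, already obtain
thinness as a consequence of the induction. From~\cite{CGOSZ26} we take the idea
of identifying a configuration by $g$ suitable counters. Our rank is their
restricted geometric dimension, with $\omega$-counters in the role of their
integer counters. We do not revisit their results on integer reachability and
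\textsc{Tower}-hardness.

\paragraph*{Paper Organisation}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:cover} proves the
counting lemma and the coverability bound. Section~\ref{sec:simul} derives the
corollary on simultaneous unboundedness, which is not used later.
Section~\ref{sec:bound} treats boundedness, and Section~\ref{sec:future} lists
two questions.

\section{Preliminaries}\label{sec:prelim}

Let $[d]=\{1,\dots,d\}$. The $i$-th entry of a vector $\vec v$ is $\vec v[i]$,
its max-norm is $\norm{\vec v}$, and $\vec e_i$ is the $i$-th unit vector.
Inequalities between vectors are read entrywise, and $\vec v>\vec 0$ means
$\vec v\ge\vec 0$ and $\vec v\ne\vec 0$. An empty product equals $1$.

\paragraph*{Vector Addition Systems with States}
A VASS $V=(Q,T)$ has finite sets of states $Q$ and transitions
$T\subseteq Q\times\Z^d\times Q$. A \emph{path} is a finite, possibly empty, walk
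in this labelled graph, and a \emph{cycle} is a closed path. The \emph{effect}
$\eff(\pi)\in\Z^d$ of a path $\pi$ is the sum of its labels. The \emph{cycle
space} $U\subseteq\Q^d$ is the span of the effects of all cycles. We work with
one VASS $V$ and the following parameters:
\begin{itemize}
\item $d\ge1$ is the number of counters,
\item $g=\dim U\le d$ is the geometric dimension,
\item $n=|Q|$ is, from now on, the number of states,
\item $M\ge1$ is an integer with $\norm{\vec a}\le M$ for all
  $(p,\vec a,q)\in T$.
\end{itemize}

A \emph{configuration} is a pair $c=q(\vec v)$ with $q\in Q$ and
$\vec v\in(\N\cup\{\omega\})^d$; we write $c[i]$ for $\vec v[i]$. Here
$\omega>a$ and $\omega+a=\omega$ for every $a\in\Z$. Counter $i$ is \emph{finite}
in $c$ if $c[i]\ne\omega$. A transition $(p,\vec a,q)$ gives a \emph{step} from
$p(\vec v)$ to $q(\vec v+\vec a)$ provided that $\vec v+\vec a\ge\vec 0$. A
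\emph{run} is a finite or infinite sequence of consecutive steps. All
configurations of a run have the same finite counters. We say that $c$
\emph{enables} a path if some run from $c$ follows that path. A run \emph{covers}
$t(\vec y)$ if it ends in some $t(\vec y')$ with $\vec y'\ge\vec y$. The value
$\omega$ is only a proof device: our three theorems concern configurations in
$Q\times\N^d$.

\paragraph*{Linear Systems}
The following textbook estimate is needed only in Section~\ref{sec:bound}.

\begin{lemma}\label{lem:vertex}
Let $A\in\Z^{d\times m}$ have rank at most $g$, let $\vec b\in\Z^d$, and let
$B\ge1$ bound the absolute values of their entries. Suppose that
$A\vec x\ge\vec b$ has a solution $\vec x\ge\vec 0$. Then
$A\vec z\ge D\vec b$ for some integer $D\ge1$ and some $\vec z\in\N^m$ with at
most $g$ nonzero entries, where $D$ and all entries of $\vec z$ are at most
$(dB)^g$.
\end{lemma}

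\begin{proof}
The polyhedron $\{\vec x\ge\vec 0: A\vec x\ge\vec b\}$ is nonempty and contains
no line. Hence it has a vertex $\vec x$, that is, a point uniquely determined by
the constraints that are tight at it~\cite[Chapter~8]{Schrijver86}. The $r$
nonzero entries of $\vec x$ thus solve a system $A'\vec x'=\vec b'$, where $A'$
is a nonsingular $r\times r$ submatrix of $A$ and $\vec b'$ is the matching part
of $\vec b$. In particular $r\le g$. Put $D=|\det A'|$, with $D=1$ if $r=0$, and
$\vec z=D\vec x$. By Cramer's rule, $D$ and the entries of $\vec z$ are integers
of size at most $r!\,B^r\le(dB)^g$.
\end{proof}

\section{Coverability}\label{sec:cover}

The goal of this section is the following bound, which does not depend on the
source.

\begin{theorem}\label{thm:cover}
Let $s,t\in Q$ and $\vec x,\vec y\in\N^d$. If some run from $s(\vec x)$ covers
$t(\vec y)$, then a shortest such run has length at most
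$\bigl(2d(n+1)\max(M,\norm{\vec y})\bigr)^{2^g}$.
\end{theorem}

Rackoff's induction is on the number of finite counters. Ours is on the number
of finite counters that are linearly independent on the cycle space.

\begin{definition}[Rank]
For $i\in[d]$, let $\lambda_i\colon U\to\Q$ be the linear form
$\vec u\mapsto\vec u[i]$. The \emph{rank} of a configuration $c$ is the dimension
of the span of $\{\lambda_i: c[i]\ne\omega\}$. It is at most $\dim U=g$.
\end{definition}

So that the argument can be reused for boundedness, we fix an \emph{arbitrary}
set $W$ of paths and call its elements \emph{witnesses}.

\begin{definition}[Sufficient lengths]
Let $\delta(c)$ be the least length of a witness enabled by $c$, or $\infty$ if
there is none. An integer $L\ge1$ is \emph{sufficient for rank $k$} if every
configuration $c$ of rank at most $k$ has $\delta(c)\le L$ or $\delta(c)=\infty$.
\end{definition}

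Let $\up{c}{L}$ be obtained from $c$ by replacing every counter value that is at
least $ML$ by $\omega$.

\begin{claim}\label{clm:relax}
If $L$ is sufficient for rank $k$ and $\up{c}{L}$ has rank at most $k$, then
$\delta(c)=\delta(\up{c}{L})$. In particular, $\delta(c)\le L$ or
$\delta(c)=\infty$.
\end{claim}

\begin{proof}
Every path enabled by $c$ is enabled by $\up{c}{L}$, so
$\delta(\up{c}{L})\le\delta(c)$. Conversely, if $\up{c}{L}$ enables a witness,
then a shortest one has length at most $L$. It never lowers a counter by more
than $ML$, so $c$ enables it too.
\end{proof}

The next lemma is the core of the paper.

\begin{lemma}[Counting lemma]\label{lem:count}
Let $k\ge0$, let $L_j$ be sufficient for rank $j$ for each $0\le j<k$, and put
$N=n\prod_{j<k}(dML_j)$. Any run from a configuration of rank at most $k$ visits
at most $N$ distinct configurations $c$ with $N<\delta(c)<\infty$.
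\end{lemma}

\begin{proof}
Consider such a configuration $c$. For each $j<k$ we have
$L_j\le N<\delta(c)<\infty$, so $\up{c}{L_j}$ has rank greater than $j$ by
Claim~\ref{clm:relax}. In other words, the forms $\lambda_i$ with $c[i]<ML_j$
span a space of dimension greater than $j$. We can therefore choose counters
$i_0,\dots,i_{k-1}$, in this order, such that
\[
  c[i_j]<ML_j
  \qquad\text{and}\qquad
  \lambda_{i_j}\notin\operatorname{span}(\lambda_{i_0},\dots,\lambda_{i_{j-1}}).
\]
Label $c$ by its state and the sequence of the $k$ pairs $(i_j,c[i_j])$. There
are at most $N$ possible labels.

Suppose that two configurations $c,c'$ of the run get the same label. The part of
the run between them follows a cycle, whose effect $\vec u\in U$ satisfies
$\lambda_{i_j}(\vec u)=0$ for all $j<k$. Rank is constant along a run, so the
forms of the finite counters span a space of dimension at most $k$. The $k$
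independent forms $\lambda_{i_j}$ lie in this space, and hence span it. Thus
$\vec u[i]=0$ for every finite counter $i$, which means that $c=c'$.
\end{proof}

We first apply the lemma to reaching a given state.

\begin{lemma}\label{lem:state}
Let $W$ be the set of all paths that end in a given state. Then $(2dnM)^{2^g}$ is
sufficient for rank $g$.
\end{lemma}

\begin{proof}
For $k\ge0$ define
\[
  N_k=n\prod_{j<k}(dML_j), \qquad L_k=2N_k.
\]
We show by strong induction on $k$ that $L_k$ is sufficient for rank $k$. Let $c$
have rank at most $k$ and $\delta(c)=\ell<\infty$. Along the run from $c$ that
follows a shortest witness, $\delta$ takes the values $\ell,\ell-1,\dots,0$. By
Lemma~\ref{lem:count}, at most $N_k$ of these values exceed $N_k$. Hence
$\ell\le2N_k=L_k$.

Finally, $N_0=n$ and $2dMN_{k+1}=(2dMN_k)^2$, so
$L_g\le 2dMN_g=(2dnM)^{2^g}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
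Let $V'$ be $V$ with a new state $t'$ and a new transition $(t,-\vec y,t')$. This
transition lies on no cycle, so $V'$ has geometric dimension $g$. It has $n+1$
states, and its labels have norm at most $\max(M,\norm{\vec y})$. The runs from
$s(\vec x)$ to the state $t'$ are exactly the runs of $V$ from $s(\vec x)$ that
cover $t(\vec y)$, extended by the new transition. Apply Lemma~\ref{lem:state} to
$V'$ and $t'$.
\end{proof}

\section{Simultaneous Unboundedness}\label{sec:simul}

Reachability algorithms use the fact that counters which become very large at
different moments of a run can be made large at the same moment; see
e.g.~\cite{LerouxS19,ChenFZ26}. In~\cite[Section~4]{CGOSZ26}, this is proved for
geometric dimension by a further induction. Since Lemma~\ref{lem:state} allows
$\omega$-counters, we can deduce it directly.

\begin{theorem}\label{thm:simul}
For $G\in\N$, put $M'=\max(M,G)$, $L=(2d(n+1)M')^{2^g}$, and $H=M'L$. Suppose that
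a run from $s(\vec x)$, with $\vec x\in\N^d$, ends in state $t$, and that each
counter is at least $H$ somewhere on this run. Then some run from $s(\vec x)$ of
length at most $L$ covers $t(G,\dots,G)$.
\end{theorem}

\begin{proof}
Work in the VASS $V'$ above, for $\vec y=(G,\dots,G)$ and with $M'$ in place of
$M$. Let $W$ consist of the paths that end in $t'$. By Lemma~\ref{lem:state} and
Claim~\ref{clm:relax}, we have $\delta(c)=\delta(\up{c}{L})$ for every
configuration $c$.

Replay the given run, replacing the current configuration $c$ by $\up{c}{L}$ at
the start and after every step. A counter keeps its true value until that value
is at least $H$, and equals $\omega$ from then on. So the replay ends in
$t(\omega,\dots,\omega)$, where $\delta=1$. Going backwards, $\delta$ stays finite
across each step and is unchanged by each replacement. Thus $\delta(s(\vec x))$
is finite, and so at most $L$. Dropping the last transition of a shortest witness
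gives the required run.
\end{proof}

\section{Boundedness}\label{sec:bound}

In this section, $W$ is the set of \emph{unboundedness witnesses}: the paths
$\alpha\beta$ in which $\beta$ is a cycle with $\eff(\beta)>\vec 0$. It is
classical that a configuration in $Q\times\N^d$ reaches infinitely many
configurations exactly when it enables such a path~\cite{KarpM69,Rackoff78}. We
stress that the condition $\eff(\beta)>\vec 0$ concerns all $d$ coordinates, even
when the path is run from a configuration with $\omega$-counters.

\begin{theorem}\label{thm:bound}
If a configuration in $Q\times\N^d$ enables an unboundedness witness, then it
enables one of length at most $(2dnM)^{(2g+2)(2g+3)^g}$.
\end{theorem}

If $c$ enables a witness $\alpha\beta$, then, as $\eff(\beta)\ge\vec 0$, there is
an infinite run from $c$ along $\alpha\beta\beta\cdots$. We call it a
\emph{pumping run}. The counting lemma will show that such a run either offers a
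shortcut to a configuration with a short witness, or stays within a small set of
configurations. We begin with the second situation, using Rackoff's
decomposition of a cycle.

\begin{lemma}\label{lem:finite}
If a pumping run from $c$ visits at most $N$ distinct configurations, then
$\delta(c)\le(2dMN^2)^{g+1}$.
\end{lemma}

\begin{proof}
Let the run follow $\alpha\beta\beta\cdots$. Let $\Gamma$ be the directed
multigraph of its configurations and steps, each step labelled by its transition.
Every walk in $\Gamma$ is a run, and by its effect we mean the effect in $\Z^d$ of
the path it follows. Closed walks have effects in $U$. The cycle $\beta$ has zero
effect on the finite counters, as otherwise the run would visit infinitely many
configurations. So $\beta$ traces a closed walk in $\Gamma$.

Cut this walk at the first visit to each of its vertices, which gives at most $N$
pieces. Within each piece, delete simple closed subwalks until no vertex repeats.
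The pieces keep their endpoints, so what remains is a closed walk $\sigma$ of
length at most $N(N-1)$ that visits the same vertices as before. The deleted
walks $\theta_1,\dots,\theta_m$ have length at most $N$ each. Choose $i$ with
$\eff(\beta)\ge\vec e_i$. The system
\[
  \sum_{j=1}^m x_j\eff(\theta_j)\ \ge\ \vec e_i-\eff(\sigma)
\]
is solved by $x_1=\dots=x_m=1$. Its columns lie in $U$, and all its entries,
including the right-hand side, have absolute value at most $MN^2$. Put
$K=(dMN^2)^g$. Lemma~\ref{lem:vertex} gives integers $1\le D\le K$ and
$0\le z_j\le K$, with at most $g$ of the $z_j$ nonzero, such that
\[
  D\eff(\sigma)+\sum_{j=1}^m z_j\eff(\theta_j)\ \ge\ D\vec e_i\ >\ \vec 0.
\]
Repeat $\sigma$ exactly $D$ times, and insert $z_j$ copies of each $\theta_j$ at
one visit to its starting vertex. This is a closed walk in $\Gamma$ whose effect
is the left-hand side above. It can be reached from $c$ in fewer than $N$ steps
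of $\Gamma$. Therefore
\[
  \delta(c)\ \le\ N+KN(N-1)+gKN\ \le\ 2dN^2K\ \le\ (2dMN^2)^{g+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
For $k\ge0$ define
\[
  N_k=n\prod_{j<k}(dML_j), \qquad L_k=(2dMN_k^2)^{g+1}.
\]
We show by strong induction on $k$ that $L_k$ is sufficient for rank $k$. Let $c$
have rank at most $k$ and enable a witness $\alpha\beta$, and let $\rho$ be the
corresponding pumping run. Every configuration of $\rho$ has finite $\delta$,
because from it one can follow $\rho$ to the end of the next full copy of $\beta$.
By Lemma~\ref{lem:count}, at most $N_k$ distinct configurations of $\rho$ have
$\delta>N_k$.

\smallskip\noindent\textbf{Case 1.}
Some configuration $c'$ of $\rho$ has $\delta(c')\le N_k$. Take the first one. At
most $N_k$ distinct configurations precede it, so cutting out repetitions leaves
a run from $c$ to $c'$ of length at most $N_k$. A path followed by a witness is
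again a witness, so $\delta(c)\le2N_k\le L_k$.

\smallskip\noindent\textbf{Case 2.}
All configurations of $\rho$ have $\delta>N_k$. Then there are at most $N_k$ of
them, and Lemma~\ref{lem:finite} gives $\delta(c)\le L_k$.

\smallskip
Every configuration has rank at most $g$, so it remains to estimate $L_g$. Put
$X_k=2dMN_k$. Then $dML_k=dM(X_kN_k)^{g+1}\le X_k^{2g+2}$, and hence
$X_{k+1}=X_k\cdot dML_k\le X_k^{2g+3}$. Since $X_0=2dnM$, we obtain
$L_g\le X_g^{2g+2}\le(2dnM)^{(2g+2)(2g+3)^g}$.
\end{proof}

\section{Future Research}\label{sec:future}

The gap between the exponents $2^{\Oo(g)}$ and $2^{\Oo(g\log g)}$ has a single
source in our proof: Lemma~\ref{lem:finite} raises $N$ to a power linear in $g$,
and this happens at every rank. We do not know whether the exponent
$2^{\Oo(g)}$ also suffices for unboundedness.

It is conjectured in~\cite{CGOSZ26} that coverability is in \textsc{PSpace} when
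only the geometric dimension of each strongly connected component is bounded by a
constant. Our argument does not settle this, since a witness may cross many
components and the rank accounts for all of them. It would be interesting to find
a version of Lemma~\ref{lem:count} that treats one component at a time.

\end{document}
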